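\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Learning-Augmented Streaming Algorithms for Max-CSPs\\ with Unknown Prediction Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a streaming algorithm can query noisy labels of an optimal assignment to a Boolean Max-CSP, each correct with probability $1/2+\eps$. Dong, Peng, Vakilian, Velusamy and Xu showed that a $(1-\eta)$-approximation of the optimum value is then possible in polylogarithmic space, provided that $\eps$ is known within a factor $1\pm O(\eta)$. They asked whether this knowledge is necessary. We show that the answer depends on the arity. For every Max-$2$CSP, over any finite alphabet, we give a single-pass $(1-\eta)$-approximation in polylogarithmic space that needs no estimate of $\eps$. It works in dynamic streams. The algorithm either measures $\eps$ from the local optimality of the hidden assignment, or finds that the instance is dense and solves it without predictions. In contrast, for every $k\ge3$, Max-$k$AND and Max-$k$SAT require $\Omega(\sqrt{n/\log n})$ space even if $\eps$ is one of two known values whose ratio is $1-\Theta(\eta)$. The precision assumed in the earlier work is therefore optimal for these problems, up to a constant factor.
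\end{abstract}

\tableofcontents

\section{Introduction}
In a maximum constraint satisfaction problem (Max-CSP), we label $n$ variables so as to satisfy as many given constraints as possible. In the streaming version, the constraints arrive one at a time, and an algorithm with little memory must estimate the optimum value. Strong unconditional barriers are known. For instance, any ratio above $1/2$ for \textsc{Max-Cut} takes linear space~\cite{KK19}.

Predictions can remove these barriers. An \emph{$\eps$-accurate oracle}~\cite{CDGLP24,GMM25} reports the label of each variable in a fixed optimal assignment, and is correct with probability $1/2+\eps$, independently across variables. Dong, Peng and Vakilian~\cite{DPV25} used such an oracle to obtain the ratio $1/2+\Omega(\eps^2)$ for streaming \textsc{Max-Cut}. Dong, Peng, Vakilian, Velusamy and Xu~\cite{DPVVX26} then reached the ratio $1-\eta$ for every Boolean Max-CSP.

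The algorithms of~\cite{DPVVX26} invert the noise, so they must be told $\eps$ within a factor $1\pm O(\eta)$. This is a demanding assumption: $\eps$ measures agreement with an optimal solution, which the user does not have. That paper closes with two questions. Can the assumption be relaxed, perhaps to a constant-factor estimate, or is there a lower bound? And is there a counterpart for larger alphabets? We answer both.

\subsection{Our results}
Over the alphabet $[q]$, an $\eps$-accurate oracle returns the correct label with probability $1/q+\eps$, and the wrong labels with equal probabilities. An instance has \emph{multiplicity} at most $B$ if no two variables share more than $B$ constraints. The Boolean Max-$2$CSP instances of~\cite{DPVVX26} have $B\le4$.

\begin{theorem}\label{thm:main}
Fix $q\ge2$, $B\ge1$ and $\eps_0,\eta\in(0,1)$. There is a single-pass dynamic streaming algorithm with the following guarantee. Given a Max-$2$CSP instance over $[q]$ of multiplicity at most $B$, and an $\eps$-accurate oracle with \emph{unknown} $\eps\ge\eps_0$, it outputs a $(1-\eta)$-approximation with probability at least $9/10$. It uses $C(q,B,\eps_0,\eta)\log^{O(1)}n$ bits, where the exponent is an absolute constant.
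\end{theorem}

The bound $\eps_0$ only determines how much memory to allocate. If we let it tend to zero slowly enough with $n$, one polylogarithmic-space algorithm works for every fixed $\eps>0$ and all large $n$.

The theorem fails at arity three. For $f:\{\pm1\}^k\to\{0,1\}$, write $\widehat f(S)$ for its Fourier coefficients. The problem Max-CSP$(f)$ applies $f$ to literals.

\begin{theorem}\label{thm:lower}
Suppose that $\widehat f$ is nonzero on some singleton and on some set of size at least three. This includes $k$AND and $k$OR for every $k\ge3$. There is $c_f>0$ such that the following holds for all fixed $\eps\in(0,\frac1{10}]$ and $\delta\in(0,\frac1{2k}]$. Any single-pass algorithm that outputs a $(1-c_f\delta)$-approximation for Max-CSP$(f)$ with probability at least $2/3$, whenever the oracle is $\eps$-accurate or $(1-\delta)\eps$-accurate, uses $\Omega(\sqrt{n/\log n})$ bits. This holds for insertion-only streams of simple instances.
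\end{theorem}

Two further results explain the roles of the hypotheses. The hard instances above need variables of large degree. The algorithm of Theorem~\ref{thm:main} needs a common accuracy for all variables.

\begin{theorem}\label{thm:bounded}
Fix $k,q,\Delta,\eps_0$ and $\eta$. The conclusion of Theorem~\ref{thm:main}, with a constant depending on these parameters, holds for Max-$k$CSP instances over $[q]$ of maximum degree at most $\Delta$.
\end{theorem}

\begin{theorem}\label{thm:hetero}
Fix $\eps\in(0,\frac14]$. Suppose that each prediction is independently correct with probability $1/2+\eps_v$, where the values $\eps_v\in\{\eps,2\eps\}$ are hidden. Then any single-pass $0.997$-approximation for Max-$2$XOR with success probability $2/3$ uses $\Omega(\sqrt{n/\log n})$ bits.
\end{theorem}

\textbf{Comparison to previous learning-augmented algorithms.}
Without a precise estimate of $\eps$, the best known ratio for \textsc{Max-Cut} was $1/2+\Omega(\eps^2)$~\cite{DPV25}. Theorem~\ref{thm:main} raises it to $1-\eta$, and also covers \textsc{Max-Dicut}, Max-$2$SAT, Max-$q$-Cut and Unique Games. Theorem~\ref{thm:lower} matches the precision $1\pm O(\eta)$ that suffices in~\cite{DPVVX26}. There is a price for not knowing $\eps$. Our constant $C$ is far from polynomial in $1/\eps_0$ and $1/\eta$, and we use polylogarithmic space even without deletions. With known $\eps$ and $q=k=2$, the algorithm of~\cite{DPVVX26} remains the more efficient one.

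\textbf{Comparison to previous classical algorithms.}
Without predictions, the best ratio for sketches of size $o(\sqrt n)$ is characterized in~\cite{CGSV24}. It is $4/9$ for \textsc{Max-Dicut}~\cite{CGV20}. For one pass and polynomially sublinear space, the threshold is the integrality ratio of the basic linear program~\cite{ABF26,STV26,FMW26}. Theorem~\ref{thm:main} shows that for arity two, predictions of unknown quality overcome all of these limits.

\subsection{Related work}
\textbf{Learning with noisy labels.}
Noise rates are often estimated from \emph{anchor points}, which are examples whose true label is certain~\cite{LT16,Sco15}. Lemma~\ref{lem:anchor} uses this idea, although our instances need not have any recognizable anchors. Adding synthetic noise and extrapolating backwards is the SIMEX method~\cite{CS94,KML06}, which normally assumes a known noise level. We use it to test a guess of that level.

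\textbf{Streaming and sampling.}
We sample variables by random rescaling, as in~\cite{AKO11,And17}, and we use the fact that dense CSPs can be estimated from a few variables~\cite{GGR98,AE02,AFKK03}. Our final decoding step is that of~\cite{DPVVX26}, adapted to larger alphabets. The lower bounds use the level-two inequality behind hidden matching problems~\cite{GKKRW07,KKS15}, and a stream prefix common to both cases as in~\cite{CGV20,CGSV24}. See~\cite{DS18} for related memory bounds on detecting correlations.

\section{Preliminaries}
\textbf{Notation.}
All parameters other than $n$, the instance and the oracle's true accuracy are constants, and $O(\cdot)$ may depend on them. ``With high probability'' (w.h.p.) means $1-o(1)$ as $n\to\infty$, uniformly over the inputs. We assume that $n$ is large, since otherwise the instance can be stored. Unlabelled norms are Euclidean for vectors and spectral for matrices.

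\subsection{Problem definitions}
\begin{problem}[Max-$k$CSP]
An instance consists of $m$ constraints. Each applies a predicate $[q]^k\to\{0,1\}$ to $k$ distinct variables. For $y\in[q]^n$, let $\val(y)$ count the satisfied constraints. The goal is to estimate $\opt=\max_y\val(y)$. The degree $d_v$ counts the constraints containing $v$. An instance of Max-CSP$(f)$ is \emph{simple} if no two constraints have the same set of literals.
\end{problem}

\textbf{Streaming model.}
The stream has polynomial length and arbitrary order. A dynamic stream may delete constraints, and all assumptions refer to the final instance. As in~\cite{Sin25}, an algorithm is a distribution over deterministic algorithms, so its random string is not charged as space. The lower bounds hold in this model too. Our algorithms are linear sketches, with real multipliers rounded to $O(\log n)$ bits.

\textbf{Prediction model.}
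For $t\in[0,1]$, let $\N_t(y)$ be the distribution that independently keeps each $y_v$ with probability $t$, and otherwise replaces it by a uniform label. Applying $\N_s$ after $\N_t$ gives $\N_{st}$. The oracle gives free access to $Y\sim\N_\rho(x)$, where $x$ is an arbitrary fixed optimal assignment and $\rho=\eps/(1-1/q)$. We work with $\rho$, and put $\rho_0=\eps_0$, so that $\rho\ge\rho_0$.

\textbf{Problem statement.}
A $(1-\eta)$-approximation is a number in $[(1-\eta)\opt,\opt]$. We ignore constraints that are identically false, so $\opt\ge m/q^k$, and we assume $m\ge1$. It suffices to estimate $\opt$ within $\eta m/(2q^k)$ and then subtract this amount.

\textbf{Sketches.}
Put $W=\lceil\log^{10}n\rceil$. Every CountSketch has width parameter $W$ (Fact~\ref{fact:sketch}). A \emph{trial} draws independent standard exponential \emph{clocks} $E_v$ and keeps a CountSketch of $(d_v/E_v)_v$. Its \emph{winner} is the variable maximizing $d_v/E_v$, and $\mu$ denotes this maximum. By Lemma~\ref{lem:clocks}, the winner has distribution $\nu(v)=d_v/(km)$. Moreover, w.h.p.\ $\mu\ge m/\log n$, and the sketch returns both the winner and an estimate $\widehat\mu=(1\pm o(1))\mu$.

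\section{Technical overview}
Consider \textsc{Max-Cut} with labels $\pm1$. In expectation, the predicted cut has value $m/2+\rho^2(\opt-m/2)$. This count cannot tell a weak oracle on a good instance from a strong oracle on a poor one.

\textbf{Optimality as a reference point.}
Suppose we guess an accuracy $r>\rho$. Then $Y$ is distributed exactly as an $r$-noisy copy of $Z\sim\N_{\rho/r}(x)$. Inverting the noise with the guess $r$ therefore reveals statistics of $Z$ instead of $x$. The two can be told apart, because no single flip improves $x$, while $Z$ contains randomly flipped variables. We take the largest guess for which the recovered statistics look locally optimal.

\textbf{The main obstacle: shared noise.}
The effect of flipping a variable of degree $d$ may be only of order $\sqrt d$, which is also the size of the noise. We must then average over many variables, but their noise can be strongly correlated. We remove the correlation by combining optimality conditions. If $h_v$ is the gain from labelling $v$ by $+1$ instead of $-1$, then $x_u=1$ and $x_v=-1$ imply $h_u-h_v\ge0$. Combinations of four variables cancel both the constant terms and the shared noise.

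\textbf{Dense instances.}
On a complete graph, $\rho$ cannot be estimated accurately. We show that density is the only obstruction. Either almost all interactions occur between variables with $d_ud_v=\Omega(m)$, and sampling solves the instance, or there are enough nearly orthogonal combinations for the test.

\textbf{Streaming implementation.}
A sketch returns $h_v$ contaminated by the values $h_u$ of other variables. If these values are small overall, the contamination is harmless. If they are large, many have signs that can be read through the noise. Those variables serve as anchors and reveal $\rho$ directly.

\textbf{Arity three.}
One variable can now switch a quadratic objective on or off. When it is off, every labelling of the remaining variables is optimal, and local optimality says nothing. We use this freedom to make a more accurate oracle imitate a less accurate one.

\section{Our algorithm for Max-$2$CSP}
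Write
\[
\val(y)=\val_0+\sum_v\ell_v(y_v)+\sum_{v<w}A_{vw}(y_v,y_w),
\]
where $\ell_v$ and $A_{vw}$ have mean zero in each argument. Set $A_{wv}(c,a)=A_{vw}(a,c)$ and $A_{vv}=0$. These coefficients are linear in the stream and are integer multiples of $q^{-2}$. They satisfy $|\ell_v|\le d_v$ and $|A_{vw}|\le2B$. For each $v$, at most $d_v$ of the $A_{vw}$ are nonzero.

A \emph{form} is an array $b\in\mathbb R^{[n]\times[q]}$ whose blocks $b_w=b(w,\cdot)$ each sum to zero. Put $b(y)=\sum_wb(w,y_w)$, and let $b|_S$ keep only the blocks in $S$. For $Z\sim\N_t(y)$, summing over the independent blocks gives
\begin{equation}\label{eq:var}
\E\,b(Z)=t\,b(y),\qquad (1-t)\|b\|^2/q\le\Var\,b(Z)\le2(1-t)\|b\|^2 .
\end{equation}

Fix distinct labels $a,a'$. The \emph{margin} of $v$ at $y$ is the value obtained by relabelling $v$ with $a$, minus that obtained with $a'$. It equals
\[
h_v(y)=o_v+R_v(y),\qquad o_v=\ell_v(a)-\ell_v(a'),\qquad R_v(w,c)=A_{vw}(a,c)-A_{vw}(a',c).
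\]
Here $R_v$ is a form. With $C_0=4B\sqrt q$, each of its blocks has norm at most $C_0$, so $\|R_v\|^2\le C_0^2d_v$. Since $x$ is optimal,
\begin{equation}\label{eq:local}
x_v=a\ \Longrightarrow\ h_v(x)\ge0,\qquad x_v=a'\ \Longrightarrow\ h_v(x)\le0.
\end{equation}
Two quantities determine which part of Algorithm~\ref{alg:main} succeeds. Let $L_1=\lceil\log^2n\rceil$, and let $\tau^2_{a,a'}$ be the sum of the numbers $h_v(x)^2$ after removing the $L_1$ largest. For $K>0$, define the \emph{excess}
\[
\Xi_K=\sum_{v<w}\sum_{c,c'}\max\Big\{0,\ |A_{vw}(c,c')|-\frac{Kd_vd_w}{2m}\Big\}.
\]

\begin{algorithm}[ht]
\caption{Estimating the Max-$2$CSP value with unknown accuracy}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Streaming phase}
\State Maintain $m$, $\val_0$ and the sketches of Lemmas~\ref{lem:dense}--\ref{lem:decode}.
\Statex \textbf{Post-processing phase}
\State Compute $\widehat\Xi$ and $\widehat V$ by Lemma~\ref{lem:dense}.
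\If{$\widehat\Xi\le2\zeta m$} \Return $\widehat V-\eta m/(2q^2)$ \EndIf
\For{each pair of distinct labels $a,a'$}
\State Compute an estimate of $\rho$ by Lemma~\ref{lem:anchor}.
\State If Lemma~\ref{lem:family} returns a family, compute another estimate by Lemma~\ref{lem:test}.
\EndFor
\State Let $\widehat\rho$ be the largest estimate.
\State \Return the value decoded by Lemma~\ref{lem:decode} with $r=\widehat\rho$, minus $\eta m/(2q^2)$.
\end{algorithmic}
\end{algorithm}

\subsection{Offline calibration test}
\begin{definition}
A \emph{$(\beta,C_1,\gamma,L)$-test family} consists of forms $b_1,\dots,b_L$, pairwise disjoint nonempty sets $T_l\subseteq[n]$ of size at most four, and patterns $c_l^+,c_l^-\in[q]^{T_l}$, such that
\begin{equation}\label{eq:family}
\beta\le\|b_l\|\le C_1,\qquad\|b_l|_{T_l}\|\le\gamma,\qquad|\langle b_l,b_{l'}\rangle|\le1/L\quad(l\ne l').
\end{equation}
The assignment $x$ is \emph{consistent} with the family if, for every $l$ and either sign, $x_{T_l}=c_l^\pm$ implies $\pm b_l(x)\ge-\gamma$.
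\end{definition}

\begin{lemma}\label{lem:test}
Given $q,\rho_0,\beta,C_1$ and $\delta\in(0,1)$, there are constants $\gamma,L$ and $z_1,\dots,z_D\in[1,2]$ with the following property. Fix a $(\beta,C_1,\gamma,L)$-test family independently of $Y$, and draw $Z^j\sim\N_{1/z_j}(Y)$. From the numbers $b_l(Z^j)$ and the labels $Z^j_{T_l}$, one can compute $\widehat\rho$ such that, with probability at least $1-1/(100q^2)$,
\[
\widehat\rho\le\rho/(1-\delta),\qquad\text{and}\qquad\widehat\rho\ge\rho\ \text{ if $x$ is consistent with the family.}
\]
\end{lemma}

\begin{proof}
Put $\sigma=\beta\sqrt{\delta/(2q)}$, $\gamma=\sigma/32$ and $p_0=(\delta/q)^4\sigma^4/(24C_1^4)$. Let $\psi$ be the convolution of $\one_{(-\infty,-\sigma/4]}$ with the Fej\'er kernel $(1-\cos\Omega u)/(\pi\Omega u^2)$. For a large constant $\Omega$, we have $0\le\psi\le1$, with $\psi\ge1/2$ on $(-\infty,-\sigma/4]$ and $\psi\le p_0/100$ on $[-\sigma/8,\infty)$. The function $\psi$ is entire of exponential type $\Omega$. Bernstein's inequality for such functions gives $|\psi^{(j)}|\le\Omega^j$ on $\mathbb R$. Define
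\[
F_\kappa(Z)=\frac1L\sum_{l}\sum_{\pm}\one[Z_{T_l}=c_l^\pm]\,\psi(\pm\kappa b_l(Z)),\qquad\Phi(t)=\E_{Z\sim\N_t(x)}F_1(Z).
\]

\emph{Step 1: $\Phi$ detects noise.} Let $t\le1-\delta$, and drop the index $l$. Let $X$ be the contribution to $b(Z)$ from outside $T$, and let $X'$ be an independent copy. By \eqref{eq:var}, $\E(X-X')^2\ge2\sigma^2$. The difference is a sum of independent symmetric terms bounded by $\sqrt2\|b_w\|$, so $\E(X-X')^4\le12C_1^4$. The Paley--Zygmund inequality gives
\[
\Pr[|X|\ge\sigma/2]\ge\tfrac12\Pr[|X-X'|\ge\sigma]\ge\sigma^4/(24C_1^4).
\]
The blocks in $T$ contribute at most $2\gamma$ in absolute value. Each pattern on $T$ has probability at least $(\delta/q)^4$, independently of $X$. If $X\le-\sigma/2$ and $Z_T=c^+$, or if $X\ge\sigma/2$ and $Z_T=c^-$, the corresponding summand is at least $1/2$. Hence $\Phi(t)\ge p_0/2$.

Now suppose that $x$ is consistent and $t\ge1-\delta_1$. By \eqref{eq:var} and Chebyshev's inequality, except with probability $O(\delta_1)$ we have $Z_T=x_T$ and $|b(Z)-tb(x)|\le\sigma/16$. Every active summand then has argument at least $-\sigma/8$. So $\Phi(t)\le p_0/10$ for a small constant $\delta_1$.

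Use the grid of guesses $r=(1-\delta_1)^i\ge\rho_0$, where $i\ge0$. We will compute a number for each $r$ that is within $p_0/10$ of $\Phi(\rho/r)$ whenever $r\ge\rho$. Let $\widehat\rho$ be the largest guess whose number is at most $p_0/4$, or zero if there is none. Guesses above $\rho/(1-\delta)$ are rejected. If $x$ is consistent, the smallest guess that is at least $\rho$ is accepted. This gives the lemma.

\emph{Step 2: extrapolation.} Fix $r\ge\rho$. For real $z\ge\rho$, put
\[
G(z)=z^4\,\E_{Z\sim\N_{\rho/z}(x)}F_{z/r}(Z).
\]
Then $G(r)=r^4\Phi(\rho/r)$, while $z_j^4F_{z_j/r}(Z^j)$ is an unbiased estimate of $G(z_j)$. We claim that $G$ extends analytically to $|z|\le10$, with a bound independent of $n$ and $L$.

Consider one summand, absorbing its sign into $b$ and calling its pattern $c$. The variable $S=zb(Z)/r$ has mean $S_0=\rho b(x)/r$, which does not depend on $z$. By independence,
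\[
M(u,z):=z^4\,\E\big[\one[Z_T=c]\,e^{u(S-S_0)}\big]=z^{4-|T|}\prod_wM_w(u,z),
\]
where, with $\xi_w=b(w,x_w)/r$ and $\bar e_w=\frac1q\sum_{c'}e^{uzb(w,c')/r}$,
\[
M_w=\begin{cases}
e^{-u\rho\xi_w}\big(\bar e_w+\rho\,(e^{uz\xi_w}-\bar e_w)/z\big),&w\notin T,\\[2pt]
\big(z/q+\rho(\one[x_w=c_w]-1/q)\big)\,e^{uzb(w,c_w)/r-u\rho\xi_w},&w\in T.
\end{cases}
\]
Every factor is entire in $(u,z)$. Restrict to $|u|\le2\Omega$ and $|z|\le10$. The at most four factors in $T$ are $O(1)$. Since blocks sum to zero, $\bar e_w=1+O(|z|^2\|b_w\|^2)$. Thus, for $w\notin T$,
\[
M_w=e^{-u\rho\xi_w}\big(1+u\rho\xi_w+O(\|b_w\|^2)\big)=1+O(\|b_w\|^2).
\]
It follows that $|M|\le C_2$ for a constant $C_2$ independent of $n$ and $L$. By Cauchy's estimate, the coefficient $m_j(z)$ of $u^j$ in $M$ satisfies $|m_j(z)|\le C_2(2\Omega)^{-j}$. Expanding $\psi$ around $S_0$ shows that our summand equals $\sum_j\psi^{(j)}(S_0)m_j(z)$. This series converges uniformly on $|z|\le10$ and is bounded by $2C_2$. So $|G|\le4C_2$, proving the claim.

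Let $P$ be the polynomial of degree less than $D$ that interpolates $G$ at distinct nodes $z_1,\dots,z_D\in[1,2]$. Hermite's remainder formula on $|z|=10$ gives
\[
|G(r)-P(r)|\le\tfrac{10}9\cdot4C_2\cdot(2/8)^D.
\]
Choose $D$ so that this is at most $\rho_0^4p_0/20$. The value $P(r)$ is a linear combination of the $G(z_j)$, with coefficients bounded independently of $L$.

\emph{Step 3: concentration.} We show that $\Var F_\kappa(Z)=O(1/L)$ when $Z$ has independent coordinates and $0\le\kappa\le2/\rho_0$. Treat each sign separately, again absorbing it into $b_l$. Put $\lambda_l=\kappa\one[Z_{T_l}=c_l]\psi'(\kappa b_l(Z))$, so $\lambda_l=O(1)$. By Taylor's theorem, replacing $Z_w$ by $c'$ changes the sum over $l$ by
\[
\sum_l\lambda_l\big(b_l(w,c')-b_l(w,Z_w)\big)+O\Big(\sum_l\|(b_l)_w\|^2\Big)+O\Big(\one\Big[w\in\bigcup_lT_l\Big]\Big).
\]
We square each part, maximize over $c'$, and sum over $w$. By \eqref{eq:family}, the Gram matrix of the forms has norm at most $C_1^2+1$. The first part therefore gives at most $2\|\sum_l\lambda_lb_l\|^2=O(L)$. The same bound implies $\sum_l\|(b_l)_w\|^2\le q(C_1^2+1)$ for every $w$, so the second part gives $O(\sum_l\|b_l\|^2)=O(L)$. The third also gives $O(L)$. The Efron--Stein inequality proves the variance bound.

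Finally, choose $L$ large. Chebyshev's inequality and a union bound over the constantly many pairs $(r,z_j)$ give estimates of all the values $P(r)$ within $\rho_0^4p_0/20$, with the required probability. Divide by $r^4$.
\end{proof}

\subsection{Key properties of the sketches}
Each sketch below uses $O(1)\cdot\log^{O(1)}n$ bits, with an absolute exponent. The first does not use predictions.

\begin{lemma}[Dense instances]\label{lem:dense}
For all $K,\zeta>0$, a linear sketch returns $\widehat\Xi$ and $\widehat V$ such that, with probability at least $0.97$, we have $|\widehat\Xi-\Xi_K|\le\zeta m$ and $|\widehat V-\opt|\le\Xi_K+\zeta m$.
\end{lemma}
\begin{proof}
Let $\bar A_{vw}$ be $2mA_{vw}/(d_vd_w)$, truncated entrywise to $[-K,K]$. Define
\[
G(v,w;c,c')=\ell_v(c)/d_v+\ell_w(c')/d_w+\bar A_{vw}(c,c').
\]
Then $|G|\le K+2$, and for every assignment $y$,
\[
\big|\val_0+m\,\E_{v,w\sim\nu}G(v,w;y_v,y_w)-\val(y)\big|\le\Xi_K.
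\]
Since $\bar A_{vv}=0$, this objective is multilinear in the label distributions, so randomized labellings do not increase its maximum. By Lemma~\ref{lem:sample}, the values of $G$ on a constant number of independent samples from $\nu$ determine that maximum within $\zeta/2$, with probability $0.99$. Also,
\[
\Xi_K=\sum_{v<w}\|A_{vw}\|_1-m\,\E_{v,w\sim\nu}\|\bar A_{vw}\|_1.
\]
An $\ell_1$ sketch estimates the first term, which is at most $2q^2m$, within $\zeta m/4$. The same samples estimate the second within $\zeta m/2$ with probability $0.99$, by Chebyshev's inequality.

Take the samples to be the winners of independent trials. For each trial, keep a CountSketch of $(\ell_v(c)/E_v)$. For each two trials, with clocks $E$ and $E'$, keep one of $(A_{vw}(c,c')/(E_vE'_w))$. By Lemma~\ref{lem:clocks}, w.h.p.\ these vectors have $\ell_1$ norm $O(m\log^3n)$, so all coordinate errors are $O(m/\log^7n)$. At the winners, divide the first estimate by $\widehat\mu$, and multiply the second by $2m/(\widehat\mu\widehat\mu')$ and truncate. Since $\mu,\mu'\ge m/\log n$, this recovers $\ell_v/d_v$ and $\bar A_{vw}$ within $o(1)$.
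\end{proof}

\begin{lemma}[Large margins]\label{lem:anchor}
For each pair $a,a'$, a linear sketch returns $\widehat\rho\le1$ such that w.h.p.\ $\widehat\rho\le\rho+o(1)$, and $\widehat\rho\ge\rho-o(1)$ if $\tau_{a,a'}^2>m\log^4n$.
\end{lemma}
\begin{proof}
Put each variable into a set $U$ independently with probability $1/2$. Let $g_v=2\sum_{w\notin U}R_v(w,Y_w)$. Draw clocks, and keep CountSketches of $(o_v/\sqrt{E_v})_{v\in U}$ and $(g_v/\sqrt{E_v})_{v\in U}$ with the same hash functions.

Try every multiple $\kappa$ of $1/n$ in $[1,1/\rho_0+1]$, and every power of two $\theta\in[1,n^2]$. By linearity, we can estimate all the numbers $(o_v+\kappa g_v)/\sqrt{E_v}$ with $v\in U$. Let $S^+$ contain the variables with estimate at least $\theta$, and $S^-$ those with estimate at most $-\theta$. If $|S^+|\ge L_1/10$, record
\[
1-q\,|\{v\in S^+:Y_v=a'\}|/|S^+|.
\]
Do the same for $S^-$ with the label $a$. Return the largest recorded number, or zero if there is none.

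Given $U$, all these sets are independent of $(Y_v)_{v\in U}$. Moreover, $\Pr[Y_v=c]\ge(1-\rho)/q$, with equality if $x_v\ne c$. There are polynomially many sets, and each one used has size $\Omega(\log^2n)$. By Hoeffding's inequality, w.h.p.\ every recorded number is at most $\rho+o(1)$. By \eqref{eq:local}, it is also at least $\rho-o(1)$ if all margins $h_v(x)$ are positive on $S^+$, or negative on $S^-$, respectively.

Suppose that $\tau^2=\tau_{a,a'}^2>m\log^4n$. Choose $\kappa$ within $1/n$ of $1/\rho$, and $\theta$ with $\tau^2/(16L_1)<\theta^2\le\tau^2/(4L_1)$. Put $\xi_v=o_v+\kappa g_v-h_v(x)$. We have $\E g_v=\rho R_v(x)$, $\Var\,g_v\le2\|R_v\|^2$ and $|R_v(x)|=O(d_v)=O(n)$. Hence $\E\xi_v^2=O(d_v)$, and w.h.p.\ $\sum_v\xi_v^2\le m\sqrt{\log n}$. Lemma~\ref{lem:clocks} now gives $\max_v\xi_v^2/E_v\le m\log^{3/2}n=o(\theta^2)$.

Outside the $L_1$ largest margins, the sketched vector has squared norm $O(\tau^2\log^2n)=O(\theta^2\log^4n)$ w.h.p. The CountSketch error is therefore $o(\theta)$. Thus every estimate equals $h_v(x)/\sqrt{E_v}\pm o(\theta)$, and the margins in $S^\pm$ all have the correct signs.

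Finally, $S^+\cup S^-$ contains every $v\in U$ with $E_v\le L_1h_v(x)^2/\tau^2$. These events are independent, with probabilities at least $\frac14\min\{1,L_1h_v(x)^2/\tau^2\}$. The minima sum to at least $L_1$: either $L_1$ of them equal one, or those outside the $L_1$ largest sum to $L_1$. So w.h.p.\ one of $S^\pm$ has size at least $L_1/10$.
\end{proof}

\begin{lemma}[Finding a test family]\label{lem:family}
Given $q,B,\zeta$, there are $\beta,C_1>0$ such that, for all $\gamma>0$ and $L$, there are a constant $K$ and a linear sketch with the following properties. For each pair $a,a'$, the sketch returns a family or nothing, independently of $Y$.
\begin{enumerate}
\item[(i)] W.h.p.\ any returned family is a $(\beta,C_1,\gamma,L)$-test family. The sketch supplies $b_l(Z)$ for constantly many assignments $Z$ that can be queried during the stream.
\item[(ii)] If $\tau^2_{a,a'}\le m\log^4n$, then w.h.p.\ $x$ is consistent with any family returned for $a,a'$.
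\item[(iii)] If $\Xi_K\ge\zeta m$, there is a pair for which a family is returned with probability at least $0.97$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\beta_0=\zeta/(4Bq^4)$, $\beta=\sqrt{\beta_0}/(8q^2)$ and $C_1=4C_0$. For each pair $a,a'$, run $N$ trials. We choose the constant $N$ below, and then choose $K$.

\emph{Recovering margins.} In each trial, independently hash the variables into $W$ buckets and give them random signs $s_v$. A bucket represents the affine function $\sum_vs_vh_v/\sqrt{E_v}$, summed over its members. Store its constant term, its values at the given assignments $Z$, and the image of its form under one common random sign matrix $\Pi$ with $\lceil\log n\rceil$ rows.

Let $v_i$ win trial $i$. Multiply its bucket by $s_{v_i}/\sqrt{\widehat\mu}$, and call the resulting function $\phi_i$. Let $\widetilde\alpha_i$ be its form, and put $\alpha_v=R_v/\sqrt{d_v}$. The winner contributes $(1\pm o(1))h_{v_i}/\sqrt{d_{v_i}}$ to $\phi_i$. Given the clocks, the form contributed by the other variables has expected squared norm at most
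\[
\frac1{W\widehat\mu}\sum_v\frac{\|R_v\|^2}{E_v},
\]
which is $o(1)$ w.h.p.\ by Lemma~\ref{lem:clocks}. Hence w.h.p.
\begin{equation}\label{eq:row}
\|\widetilde\alpha_i-\alpha_{v_i}\|=o(1).
\end{equation}
Suppose also that $\tau^2_{a,a'}\le m\log^4n$. W.h.p.\ none of the $L_1$ variables with largest absolute margins shares the bucket, apart from the winner itself. The remaining variables contribute to $\phi_i(x)$ a term with second moment $O(m\log^6n/(W\widehat\mu))=o(1)$. Thus w.h.p.
\begin{equation}\label{eq:margin}
\phi_i(x)=(1\pm o(1))\,h_{v_i}(x)/\sqrt{d_{v_i}}\pm o(1).
\end{equation}

\emph{Searching for a family.} For each two trials, fix a linear combination of their functions that has zero constant term and whose coefficients have $\ell_1$ norm one. A \emph{candidate} is the difference of two such combinations on four distinct trials. It is a form $b=\sum_i\lambda_i\phi_i$ with $\|\lambda\|_1=2$. Let $T=\{v_i:\lambda_i\ne0\}$. The pattern $c^+$ assigns $a$ where $\lambda_i>0$ and $a'$ where $\lambda_i<0$. The pattern $c^-$ does the opposite.

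By Fact~\ref{fact:sketch}, w.h.p.\ $\Pi$ gives all inner products among the $\widetilde\alpha_i$ and the coordinate vectors of the winners within $o(1)$. Search for $L$ candidates, on $4L$ distinct winners, whose estimated quantities satisfy
\[
\tfrac32\beta\le\|b_l\|\le\tfrac72C_0,\qquad\|b_l|_{T_l}\|\le\tfrac34\gamma,\qquad|\langle b_l,b_{l'}\rangle|\le\tfrac3{4L}.
\]
Return the first such family. The search does not use $Y$, and (i) follows. Equations \eqref{eq:local} and \eqref{eq:margin} give (ii).

\emph{Existence.} Call $\{v,w\}$ \emph{sparse} if $A_{vw}\ne0$ and $d_vd_w<4Bm/K$. Only sparse pairs contribute to $\Xi_K$, and each contributes at most $2Bq^2$. If $A_{vw}\ne0$, then $(R_v)_w\ne0$ for some choice of $a,a'$. So when $\Xi_K\ge\zeta m$, we can fix $a,a'$ for which the sets
\[
S_v=\{w:\{v,w\}\text{ is sparse and }(R_v)_w\ne0\}
\]
satisfy $\sum_v|S_v|\ge4\beta_0m$. Call $v$ \emph{good} if $|S_v|\ge\beta_0d_v>0$. The good variables have $\nu$-measure at least $\beta_0$. Each has $d_v\le4Bm/K$. Each also has $\|\alpha_v|_{S_v}\|\ge8\beta$, because a nonzero block of $R_v$ has norm at least $q^{-2}$.

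For a fixed good $v$ and $u\sim\nu$, we have $\Pr[u=v]\le2B/K$ and
\[
\E\|\alpha_u|_{S_v}\|^2\le\frac{C_0^2}{2m}\sum_{w\in S_v}d_w\le\frac{2BC_0^2}K,\qquad
\E\big[\one[u\text{ good}]\,\|(\alpha_v)_u\|^2\big]\le\frac{2BC_0^2}K.
\]
Let $N_0=2\lceil(32C_0^2L+1)^L\rceil+4L+2$. Choose $N$ so that there are at least $N_0$ trials with good winners with probability $0.99$. Then choose $K$ large. By Markov's inequality and a union bound, with probability $0.99$ the good winners are distinct, and any two of them satisfy
\begin{equation}\label{eq:cross}
\|\alpha_u|_{S_v}\|\le K^{-1/4},\qquad\|(\alpha_v)_u\|\le K^{-1/4}.
\end{equation}
A candidate on good winners has some coefficient with $|\lambda_i|\ge1/2$. Restricting to $S_{v_i}$ and using \eqref{eq:row} and \eqref{eq:cross}, we get $\|b\|\ge4\beta-2K^{-1/4}-o(1)\ge2\beta$. Also $\|b\|\le3C_0$ and $\|b|_T\|\le4K^{-1/4}+o(1)\le\gamma/2$.

To obtain near-orthogonality, pair up the good trials and choose candidates successively. Given $b_1,\dots,b_l$, map each unused pair's combination to its inner products with these forms. The images lie in $[-8C_0^2,8C_0^2]^l$. By the choice of $N_0$, two lie in the same grid cell of side $1/(2L)$. Their difference is a candidate $b_{l+1}$ with $|\langle b_{l+1},b_j\rangle|\le1/(2L)$ for all $j\le l$. The resulting family passes the search, proving (iii).
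\end{proof}

The last ingredient follows the decoder and the moving degree threshold of~\cite{DPVVX26}. We prove it for every arity and alphabet, and allow the accuracy to be supplied after the pass.

\begin{lemma}[Decoding]\label{lem:decode}
Fix $k,q,\rho_0,\zeta$. With probability at least $0.99$, a linear sketch of a Max-$k$CSP instance has the following property. For every $r\in[\rho_0/2,1]$ with $\rho/r\le2$, it gives an estimate within $(\zeta+C_k|\rho/r-1|)m$ of $\opt$. Here $C_k$ depends only on $k$.
\end{lemma}
\begin{proof}
Estimate all degrees within $o(m)$ by CountSketch. Fix a small constant $\theta$. Take the least $h\ge0$ for which the $(h+1)$st largest estimate is at most $\theta m/(h+1)$. Since $\sum_vd_v=km$, the harmonic series shows that $h\le\lceil e^{2k/\theta}\rceil$. Let $H$ contain the top $h$ variables. Every other variable has degree at most $2\theta m/(h+1)$.

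Extend each constraint multilinearly to vectors $p_v\in\mathbb R^q$. Let $\mathbf u$ be the uniform vector, and put $p_v(\kappa)=\mathbf u+\kappa(\mathbf e_{Y_v}-\mathbf u)$. For $c\in[q]^H$, let $P_c(\kappa)$ be the total value with labels $c$ on $H$ and vectors $p_v(\kappa)$ elsewhere. Then $\E P_c(\kappa)=V_c(\kappa\rho)$, where for $t\in[0,1]$ the polynomial $V_c(t)$ is the expected value with $c$ on $H$ and $\N_t(x)$ elsewhere. In particular, $\max_cV_c(1)=\opt$. The polynomial $V_c$ has degree at most $k$ and maps $[0,1]$ into $[0,m]$. It is therefore $C_km$-Lipschitz on $[0,2]$.

For $\kappa\in\{0,\dots,k\}$, changing $Y_v$ changes $P_c(\kappa)$ by $O(d_v)$. Moreover, $\sum_{v\notin H}d_v^2\le2k\theta m^2/(h+1)$. By the bounded differences inequality, a deviation of $\zeta'm$ has probability at most $2\exp(-\Omega(\zeta'^2(h+1)/\theta))$. Take $\zeta'$ small and then $\theta$ small. A union bound over the $(k+1)q^h$ choices, followed by interpolation, shows that with probability $0.995$ all deviations for $0\le\kappa\le2/\rho_0$ are at most $\zeta m/2$.

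It remains to compute $P_c$ within $o(m)$. Keep a CountSketch of a vector indexed by a set $I$ of at most $k$ variables, labels for $I$, and an exponent $j\le k$. Each constraint containing $I$ adds to this coordinate the coefficient of $\kappa^j$ in its own value, with $I$ so labelled and its other variables set to $p_v(\kappa)$. The vector has $\ell_1$ norm $O(m)$. For $v\in H$, write $\mathbf e_{c_v}=p_v(\kappa)+(\mathbf e_{c_v}-p_v(\kappa))$ and expand. This expresses $P_c(\kappa)$ as a combination of $O(1)$ coordinates with known $O(1)$ coefficients. Return the estimate of $\max_cP_c(1/r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Choose $\zeta$ and $\delta\le1/2$ so that $4\zeta+C_2\delta\le\eta/(2q^2)$, where $C_2$ is the constant of Lemma~\ref{lem:decode}. Obtain $\beta,C_1$ from Lemma~\ref{lem:family}, then $\gamma,L,z_1,\dots,z_D$ from Lemma~\ref{lem:test}, and then $K$ from Lemma~\ref{lem:family}. The assignments $Z^j$ can be queried using the oracle and the random string. All the required events hold together with probability at least $0.92-o(1)$.

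If $\widehat\Xi\le2\zeta m$, then $\Xi_K\le3\zeta m$ and $|\widehat V-\opt|\le4\zeta m$.

Otherwise $\Xi_K\ge\zeta m$. Every estimate of $\rho$ is at most $\rho/(1-\delta)$. Consider the pair of labels from Lemma~\ref{lem:family}(iii). If $\tau^2_{a,a'}>m\log^4n$, Lemma~\ref{lem:anchor} gives an estimate at least $\rho-o(1)$. If not, $x$ is consistent with the returned family, and Lemma~\ref{lem:test} gives an estimate at least $\rho$. In both cases $|\rho/\widehat\rho-1|\le\delta$, so the decoded value is within $\eta m/(2q^2)$ of $\opt$.

The algorithm keeps constantly many sketches, each of size $\log^{O(1)}n$. Post-processing only scans their estimates and searches sets of constant size.
\end{proof}

\section{Bounded-degree instances: Proof of Theorem~\ref{thm:bounded}}
\begin{proof}
If $m\le\log n$, a CountSketch of the constraint multiplicities recovers the instance. Otherwise, run a large constant number $N$ of trials. In each, sketch the vector indexed by a variable $v$ and a constraint containing it, whose entry is the multiplicity of that constraint divided by $E_v$. W.h.p.\ the coordinate errors are $O(m/\log^8n)$, while the winner has $1/E_v\ge m/(\Delta\log n)$. We can therefore recover all its constraints exactly. W.h.p.\ the neighborhoods of the winners are pairwise disjoint.

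Call $v$ \emph{relevant} if relabelling it changes the value of some assignment. Its constraints determine whether this is so. If fewer than $2\zeta N$ winners are relevant, we use $\val_0$, the mean value of a uniform assignment. With probability $0.99$, this happens only when the relevant variables have $\nu$-measure at most $3\zeta$. In that case $|\val_0-\opt|\le3k\zeta m$.

Otherwise, for each relevant winner $v$, let $g_v(y)$ indicate that relabelling $v$ can improve $y$. This function depends on at most $k\Delta$ variables, is not identically zero, and vanishes at $x$. Let $\Phi(t)$ be the average of $\E_{Z\sim\N_t(x)}g_v(Z)$ over these winners. It is a polynomial of degree at most $k\Delta$, and
\[
\Phi(t)\le k\Delta(1-t)\quad(0\le t\le1),\qquad\Phi(t)\ge(\delta/q)^{k\Delta}\quad(0\le t\le1-\delta).
\]
For $s\in[0,1]$, averaging the $g_v$ at a sample from $\N_s(Y)$ estimates $\Phi(s\rho)$ with variance $O(1/(\zeta N))$. Interpolation at $k\Delta+1$ values of $s$ then estimates $\Phi(\rho/r)$ for all $r\in[\rho_0,1]$, to any desired constant precision, with probability $0.99$. The grid rule in Step~1 of Lemma~\ref{lem:test} gives $\rho\le\widehat\rho\le\rho/(1-\delta)$. Apply Lemma~\ref{lem:decode}, with $\zeta$ and $\delta$ small.
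\end{proof}

\section{Lower bounds}
Both lower bounds hide a correlation that the predictions do not reveal. In this section, $n$ counts the main variables. The total number of variables is $\Theta(n)$.

\subsection{Hidden correlations}
Let the pairs $(\omega_v,Y_v)$, for $v\in[n]$, be independent and identically distributed. Let $\alpha_v=\alpha(\omega_v)$ and $\beta_v=\beta(\omega_v)$ be bounded by a constant, with
\begin{equation}\label{eq:hidden}
\E[\alpha_v\mid Y_v]=\E[\beta_v\mid Y_v]=0.
\end{equation}
Select each pair $\{u,v\}$ independently with probability $\pi=O(\log n/n)$, and list the selected pairs in random order. Given $\omega$, each receives an independent outcome $s\in\{-1,0,1\}$. In the \emph{null} case, its law is a fixed distribution $P_0$. In the \emph{planted} case, its law is $P_0(s)+a_s\alpha_u\alpha_v+b_s\beta_u\beta_v$. Here $a_s,b_s$ are constants that vanish when $P_0(s)=0$.

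\begin{lemma}\label{lem:hidden}
Consider an algorithm with $S\ge1$ bits of memory and free access to $Y$ that reads the triples $(u,v,s)$. Its initial state may be any function of $\omega$, $Y$ and its random string. Its distinguishing advantage between the two cases is $O(S\sqrt{\log n/n})+o(1)$.
\end{lemma}
\begin{proof}
Fix the random string and the number $Q$ of selected pairs. We may assume $1\le Q\le\pi n^2$, at a cost of $o(1)$. Let $\mathcal R_t$ consist of $Y$ and the first $t$ pairs, without their outcomes. Let $\mathcal S_t$ be the memory state after these pairs.

Given $\mathcal R_t$, the variables $\alpha_v$ are independent, bounded and centered. The Hanson--Wright inequality~\cite{RV13} implies that $\sum_{u<v}c_{uv}\alpha_u\alpha_v$ has $L^j$ norm $O(j\|c\|)$ for all $j\ge1$. Let $\mathcal E$ be an event of conditional probability $w$, and take $c_{uv}=\E[\alpha_u\alpha_v\mid\mathcal R_t,\mathcal E]$. H\"older's inequality with $j=\ln(e/w)$ gives $\|c\|^2\le w^{-1/j}O(j\|c\|)$, so $\|c\|=O(\ln(e/w))$. Apply this to each of the at most $2^S$ values of $\mathcal S_t$. Those with $w<2^{-S}e^{-i}$ have total probability at most $e^{-i}$. Hence, in the planted case,
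\begin{equation}\label{eq:level}
\E\sum_{u<v}\E[\alpha_u\alpha_v\mid\mathcal R_t,\mathcal S_t]^2=O(S^2).
\end{equation}
The same holds for $\beta$.

Let $D_t$ be the Kullback--Leibler divergence of the planted law of $(\mathcal R_t,\mathcal S_t)$ from the null law. Then $D_0=0$. In both cases, the next pair is uniform among at least $n^2/4$ unused pairs, independently of $\omega$ and $\mathcal S_t$ given $\mathcal R_t$. Revealing it adds no divergence. By the chain rule, revealing its outcome adds at most the expected $\chi^2$ divergence of its planted conditional law from $P_0$. By \eqref{eq:level}, this is $O(S^2/n^2)$. Updating the memory cannot increase divergence. Therefore $D_Q=O(\pi S^2)$, and Pinsker's inequality finishes the proof.
\end{proof}

For $z\in\{\pm1\}^n$, let $M$ be the symmetric matrix of outcomes, with zeros at unselected pairs and on the diagonal. Add a set $J$ of $\lambda=\Theta(\log n)$ variables. Both reductions use
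\begin{equation}\label{eq:P}
P(y)=\Big(\sum_{j\in J}y_j\Big)\Big(\sum_{v\in[n]}z_vy_v\Big)+\sum_{u<v}M_{uv}y_uy_v.
\end{equation}
All its monomials are distinct and have coefficients $\pm1$. Those in the first term are streamed first. Write $(z,\one)$ for the assignment equal to $z$ on $[n]$ and to $1$ on $J$. We claim that
\begin{equation}\label{eq:zopt}
\|Mz\|_\infty+\|M\|\le\lambda\quad\Longrightarrow\quad(z,\one)\text{ maximizes }P.
\end{equation}
Indeed, since $P(-y)=P(y)$, we may assume $\sum_vz_vy_v\ge0$ and then set $y_J=\one$. Changing $z$ on a set $U$ loses $2\lambda|U|$ in the first term. It gains at most $2|U|(\|Mz\|_\infty+\|M\|)$ in the second.

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
\emph{Two descriptions of the same predictions.} Put $\rho=2\eps$ and $p=\delta/2$. Independently for each $v$, draw a uniform sign $x_v$ and a Bernoulli$(p)$ variable $F_v$. Set
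\[
z_v=x_v(1-2F_v),\qquad\alpha_v=\frac{F_v-p}{\sqrt{p(1-p)}},\qquad\beta_v=x_v\alpha_v,\qquad Y\sim\N_\rho(x).
\]
Given $z$, we have $Y\sim\N_{(1-\delta)\rho}(z)$. Since $F_v$ is independent of $(x_v,Y_v)$, condition \eqref{eq:hidden} holds with $\omega_v=(x_v,F_v)$.

Let $\lambda=\lceil Cp^{-3}\log n\rceil$ for a large constant $C$, and let $\pi=8\lambda/(pn)$. In the null case, each nonzero outcome has probability $p/4$. In the planted case, $s\in\{\pm1\}$ has probability
\[
\frac p4+\frac p8(\alpha_u\alpha_v-s\beta_u\beta_v).
\]
This is $p/4$ for $s=x_ux_v$, and $(p/4)(1+\alpha_u\alpha_v)$ for the opposite sign. It lies in $[0,1/4]$ because $-1\le\alpha_u\alpha_v\le(1-p)/p$. The remaining probability goes to $s=0$.

\emph{A gap in $P$.} In both cases, w.h.p.\ there are $(2+o(1))\lambda n$ nonzero outcomes. For the planted case, note that $\sum_{u<v}\alpha_u\alpha_v$ has mean zero and variance $O(n^2)$. The matrix Bernstein inequality~\cite{Tro12} gives, w.h.p.,
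\[
\|M-\E[M\mid\omega]\|=O\big(\sqrt{n\pi\log n}+\log n\big)\le p\lambda/4,
\]
where the implicit constant is absolute. In the null case, $\E[M\mid\omega]=0$, and the scalar Bernstein inequality also gives $\|Mz\|_\infty\le p\lambda/4$ w.h.p. By \eqref{eq:zopt}, $(z,\one)$ maximizes $P$, and
\[
P(z,\one)\ge(1-p/8)\lambda n.
\]
In the planted case, $\E[M_{uv}\mid\omega]=-(2\lambda/n)\beta_u\beta_v$ for $u\ne v$. Also, $z_v=(1-2p)x_v-2\sqrt{p(1-p)}\,\beta_v$. For any $y$, put $X=|\sum_v\beta_vy_v|$. Using $\sum_v\beta_v^2\le n/p$ and $2\sqrt pX-X^2/n\le pn$, we obtain
\[
P(y)\le\lambda\big((1-2p)n+2\sqrt p\,X\big)-\frac{\lambda X^2}n+\frac\lambda p+\frac{p\lambda n}8\le(1-3p/4)\lambda n.
\]

\emph{The switch.} Choose $d\ge3$ such that $\widehat f$ is nonzero on a set of size $d$. Add variables $w,t_0,\dots,t_{d-3}$, and consider
\[
Q=(t_0+w)\,t_1\cdots t_{d-3}\,P(y)-\theta w+\Gamma\sum_{i=0}^{d-3}t_i,
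\]
where $\theta=(1-p/2)\lambda n+O(1)$ and $\Gamma=9\lambda n+O(1)$. W.h.p.\ $|P|\le4\lambda n$ everywhere. Setting all $t_i=1$ then changes the first term by at most $16\lambda n$, so every maximizer has all $t_i=1$. With this choice, $Q=\theta$ if $w=-1$, and $Q=2P(y)-\theta$ if $w=1$.

In the planted case, $\max Q=\theta$, and it is attained by $w=-1$ together with \emph{every} $y$. In the null case, it is attained by $w=1$ and $y=(z,\one)$, and it is at least $\theta+\frac34p\lambda n-O(1)$.

\emph{Realizing $Q$ by constraints.} Suppose $S\ne\emptyset$ and $\widehat f(S)\ne0$. Given $k$ distinct variables and a sign $s$, apply $f$ with all $2^{k-1}$ negation patterns $b$ for which $\prod_{i\in S}b_i=s\cdot\mathrm{sgn}\widehat f(S)$. All other nonconstant characters cancel. The number of these constraints that are satisfied is
\[
2^{k-1}\Big(\widehat f(\emptyset)+|\widehat f(S)|\,s\prod_{i\in S}y_i\Big),
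\]
where $y_i$ is the variable in position $i$. Add $n$ dummy variables to fill the positions outside $S$. Use one such group for each degree-$d$ monomial of $Q$. Realize the linear terms by $O_f(\lambda n)$ groups with a singleton $S$, using distinct $(k-1)$-sets of dummies. There are enough such sets because $k\ge3$. The $O(1)$ adjustments to $\theta$ and $\Gamma$ make the numbers of groups integral. Stream these groups at the start.

The instance is simple, and its objective is $\widehat f(\emptyset)m+c'Q$, where $c'>0$ depends only on $f$. In both cases $m=m_0+o(\lambda n)$, for the same deterministic $m_0=O_f(\lambda n)$. So w.h.p.\ the two optimum values are separated by a fixed threshold and a relative gap $\Omega_f(\delta)$. For small $c_f$, a $(1-c_f\delta)$-approximation distinguishes the cases.

\emph{The oracles.} In the null case, use the optimal assignment with $z$ on $[n]$ and $1$ on every other variable. Its oracle has parameter $(1-\delta)\rho$. The instance depends only on $z$ and independent randomness, so $Y$ has the required law given the instance and this assignment.

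In the planted case, use $x$ on $[n]$, $w=-1$ and $t_i=1$. On $J$ and the dummies, use an independent sample from $\N_{1-\delta}(\one)$. This assignment is optimal w.h.p. Its oracle has parameter $\rho$, and the instance is independent of the oracle's noise.

The predictions on $J$ and the dummies have the same law in both cases. The laws of the predictions on $w$ and the $t_i$ have total variation distance at most $\rho+k\delta\rho/2\le1/4$. All these predictions are independent of $\omega$, the predictions on $[n]$ and the outcomes. At a cost of $1/4$ in advantage, we may therefore treat them as shared randomness.

A successful approximation algorithm has advantage at least $1/3-o(1)$. Its state before the outcomes arrive depends only on $z$, the predictions and its random string. It thus gives a distinguisher as in Lemma~\ref{lem:hidden} with advantage $1/12-o(1)$, and must use $\Omega(\sqrt{n/\log n})$ bits.
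\end{proof}

\subsection{Proof of Theorem~\ref{thm:hetero}}
\begin{proof}
Independently choose uniform signs $z_v$ and uniform accuracies $\eps_v\in\{\eps,2\eps\}$. Let $Y_v$ predict $z_v$ with accuracy $\eps_v$. Set $\alpha_v=0$. Put $\beta_v=z_v$ if $\eps_v=\eps$, and $\beta_v=-z_v/2$ otherwise. Then $\E\beta_v=\E[\beta_vY_v]=0$, which gives \eqref{eq:hidden}, whereas $\E[\beta_vz_v]=1/4$.

Take $\lambda=\lceil100\ln n\rceil$ and $\pi=\lambda/(4n)$. Outcomes are signs, with mean zero in the null case and mean $\beta_u\beta_v$ in the planted case. Realize each monomial of \eqref{eq:P} by one XOR constraint, so the objective is $(m+P)/2$. W.h.p.\ $m=(9/8+o(1))\lambda n$, and every variable lies in at most $\lambda/2$ selected pairs. By \eqref{eq:zopt}, $(z,\one)$ is then optimal in both cases. Give the variables in $J$ accuracy $\eps$.

By Chebyshev's inequality, w.h.p.\ $P(z,\one)=(1+o(1))\lambda n$ in the null case and $(1+\frac1{128}+o(1))\lambda n$ in the planted case. The ratio of the optimum values is $272/273+o(1)<0.997$. Apply Lemma~\ref{lem:hidden}.
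\end{proof}

\section{Conclusion}
For arity two, the optimality of the hidden assignment can replace all knowledge of the oracle's accuracy. From arity three onward it cannot, in general. The following questions remain open.
\begin{enumerate}
\item Can the constant in Theorem~\ref{thm:main} be made polynomial in $1/\eps_0$ and $1/\eta$? Can the multiplicity bound be removed?
\item Theorem~\ref{thm:lower} does not cover every predicate, and its instances have many optimal assignments. What happens for simple Max-$3$XOR instances, or when the optimum is unique?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AFKK03} N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski. Random sampling and approximation of MAX-CSPs. \emph{JCSS}, 2003.
\bibitem{AE02} G. Andersson, L. Engebretsen. Property testers for dense constraint satisfaction programs on finite domains. \emph{Random Struct. Algorithms}, 2002.
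\bibitem{And17} A. Andoni. High frequency moments via max-stability. \emph{ICASSP}, 2017.
\bibitem{AKO11} A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. \emph{FOCS}, 2011.
\bibitem{ABF26} A. Azarmehr, S. Behnezhad, S. Ferrante. Single-pass streaming CSPs via two-tier sampling. arXiv:2604.01575.
\bibitem{CCF04} M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. \emph{Theor. Comput. Sci.}, 2004.
\bibitem{CGSV24} C.-N. Chou, A. Golovnev, M. Sudan, S. Velusamy. Sketching approximability of all finite CSPs. \emph{JACM}, 2024.
\bibitem{CGV20} C.-N. Chou, A. Golovnev, S. Velusamy. Optimal streaming approximations for all Boolean Max-2CSPs and Max-$k$SAT. \emph{FOCS}, 2020.
\bibitem{CDGLP24} V. Cohen-Addad, T. d'Orsi, A. Gupta, E. Lee, D. Panigrahi. Learning-augmented approximation algorithms for maximum cut and related problems. \emph{NeurIPS}, 2024.
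\bibitem{CS94} J. Cook, L. Stefanski. Simulation-extrapolation estimation in parametric measurement error models. \emph{JASA}, 1994.
\bibitem{DS18} Y. Dagan, O. Shamir. Detecting correlations with little memory and communication. \emph{COLT}, 2018.
\bibitem{DPV25} Y. Dong, P. Peng, A. Vakilian. Learning-augmented streaming algorithms for approximating MAX-CUT. \emph{ITCS}, 2025.
\bibitem{DPVVX26} Y. Dong, P. Peng, A. Vakilian, S. Velusamy, X. Xu. Learning-augmented streaming algorithms for approximating Boolean Max-CSPs. arXiv:2610.19460.
\bibitem{FMW26} Y. Fei, D. Minzer, S. Wang. Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400.
\bibitem{GKKRW07} D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. \emph{STOC}, 2007.
\bibitem{GMM25} S. Ghoshal, K. Makarychev, Y. Makarychev. Constraint satisfaction problems with advice. \emph{SODA}, 2025.
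\bibitem{GGR98} O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. \emph{JACM}, 1998.
\bibitem{Ind06} P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{JACM}, 2006.
\bibitem{KKS15} M. Kapralov, S. Khanna, M. Sudan. Streaming lower bounds for approximating MAX-CUT. \emph{SODA}, 2015.
\bibitem{KK19} M. Kapralov, D. Krachun. An optimal space lower bound for approximating MAX-CUT. \emph{STOC}, 2019.
\bibitem{KML06} H. K\"uchenhoff, S. Mwalili, E. Lesaffre. A general method for dealing with misclassification in regression: the misclassification SIMEX. \emph{Biometrics}, 2006.
\bibitem{LT16} T. Liu, D. Tao. Classification with noisy labels by importance reweighting. \emph{IEEE TPAMI}, 2016.
\bibitem{RV13} M. Rudelson, R. Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.}, 2013.
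\bibitem{Sco15} C. Scott. A rate of convergence for mixture proportion estimation, with application to learning from noisy labels. \emph{AISTATS}, 2015.
\bibitem{Sin25} N. Singer. Nine lower bound conjectures on streaming approximation algorithms for CSPs. \emph{SIGACT News}, 2025.
\bibitem{STV26} N. Singer, M. Tulsiani, S. Velusamy. Optimal single-pass streaming lower bounds for approximating CSPs. arXiv:2604.08731.
\bibitem{Tro12} J. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 2012.
\end{thebibliography}

\appendix
\section{Additional technical preliminaries}
\begin{fact}\label{fact:sketch}
Let $u,u'$ be fixed vectors of dimension $n^{O(1)}$.
\begin{enumerate}
\item CountSketch~\cite{CCF04} is a linear sketch with $O(W\log n)$ counters. With probability $1-1/n$, it estimates every coordinate of $u$ within $\|u_{\mathrm{tail}}\|/\sqrt W\le\|u\|_1/W$. Here $u_{\mathrm{tail}}$ omits the $W$ entries of largest absolute value.
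\item A linear sketch with $O(\zeta^{-2}\log n)$ counters estimates $\|u\|_1$ within a factor $1\pm\zeta$ with probability $1-1/n$~\cite{Ind06}.
\item If $\Pi$ has $t$ rows of independent uniform entries $\pm1/\sqrt t$, then $\langle\Pi u,\Pi u'\rangle$ has mean $\langle u,u'\rangle$ and variance at most $2\|u\|^2\|u'\|^2/t$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:clocks}
Let $u_v\ge0$ have sum $U>0$, and let $E_v,E'_v$ be independent standard exponentials. The maximizer of $u_v/E_v$ is $v$ with probability $u_v/U$. W.h.p.\ the maximum lies in $[U/\log n,\,U\log n]$, and it exceeds the second largest value by at least $U/\log^3n$. Also w.h.p.\ $\sum_vu_v/E_v\le U\log^2n$, and for fixed $u_{vw}\ge0$,
\[
\sum_{v,w}\frac{u_{vw}}{E_vE'_w}\le\log^3n\sum_{v,w}u_{vw}.
\]
\end{lemma}
\begin{proof}
The variables $E_v/u_v$ are exponentials with rates $u_v$. Their minimum is attained at $v$ with probability $u_v/U$, and equals $X/U$ for a standard exponential $X$. By memorylessness, the second smallest is at least $(X+X')/U$ for an independent standard exponential $X'$. W.h.p.\ $X,X'\ge1/\log n$ and $X+X'\le\log n$, which gives the claims on the maximum. For the sums, w.h.p.\ every clock is at least $n^{-2}$. Since $\E[E_v^{-1}\one[E_v\ge n^{-2}]]=O(\log n)$, Markov's inequality applies.
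\end{proof}

The next lemma is a version of the known sampling theorems for dense CSPs~\cite{GGR98,AE02,AFKK03}. We include the partition argument for the form that we use.

\begin{lemma}\label{lem:sample}
Fix $q$ and $\zeta>0$. The following holds for all $s\ge s_0(q,\zeta)$. Let $\nu$ be a distribution on a finite set $V$, and let $G:V^2\times[q]^2\to[-1,1]$ satisfy $G(v,w;c,c')=G(w,v;c',c)$. Define
\[
g^*=\max_{p}\ \E_{v,w\sim\nu}\sum_{c,c'}p_v(c)p_w(c')G(v,w;c,c'),\qquad
\widehat g=\max_{c\in[q]^s}\frac1{s^2}\sum_{i\ne j}G(v_i,v_j;c_i,c_j),
\]
where each $p_v$ is a distribution on $[q]$ and $v_1,\dots,v_s\sim\nu$ are independent. Then $|\widehat g-g^*|\le\zeta$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
For the lower bound, label the samples independently using an optimal $p$, and apply the bounded differences inequality.

For the upper bound, split the indices into $t$ groups whose sizes differ by at most one. Start from a labelling attaining $\widehat g$, and process the groups in order. A random multiset of $u$ indices outside the current group estimates the average payoff of each member against the outside, for all labels, with expected maximum error at most $q/\sqrt u$. Fix a multiset that achieves this bound on average over the group. Relabel each member by its best response to that labelled multiset. The objective drops by $O(q/(t\sqrt u)+1/t^2)$. Choose $t$ and $u$ so that the total loss is at most $\zeta/2$.

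The final labelling is determined by $tu$ indices and their labels, giving at most $(sq)^{tu}$ descriptions. Fix a description and condition on the samples at its indices. Every other sample is labelled by a fixed rule depending only on its group and its identity. The mixture of these rules is a valid choice of $p$. So the conditional mean of the objective is at most $g^*+O(tu/s)$. Changing one of the other samples changes the objective by at most $4/s$. It therefore exceeds $g^*+\zeta/2$ with probability $\exp(-\Omega(\zeta^2s))$. A union bound over the descriptions completes the proof.
\end{proof}

\end{document}
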